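# A short proof of the Klavík–Saumell theorem on extending partial interval representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klavík and Saumell characterized the extendible partial representations of interval graphs by twelve families of obstructions. We give a short elementary proof of the full characterization. It uses no maximal cliques, no PQ-trees and no earlier extension criterion. The only theorem quoted is that of Lekkerkerker and Boland, for graphs that are not interval graphs.

## 1. Introduction

Given a graph and prescribed intervals for some of its vertices, can they be completed to an interval representation? Klavík, Kratochvíl and Vyskočil [9] introduced this problem, and linear-time algorithms appear in [1, 8]. Klavík and Saumell [10] determined its obstructions, generalizing the theorem of Lekkerkerker and Boland [11].

To my knowledge, theirs is the only previous proof. It starts from MPQ-trees and the criterion of [8] on orderings of maximal cliques. It then analyses obstructed leaves, P-nodes and Q-nodes in some twenty-five lemmas.

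**What is new** here is the proof, which has three ingredients.

1. The prescribed intervals can be replaced by *arrows* between non-adjacent vertices, each saying which of the two must come first (Lemma 1).
2. The zig-zag "FAT" graphs underlying the obstructions are chains in the sense of Chudnovsky, Kim, Oum and Seymour [4]. A shortest-path argument therefore finds them (Lemma 3). This replaces the recursion inside Q-nodes.
3. A minimal module whose arrows cannot all be obeyed contains two conflicting arrows (Lemma 4). One short case analysis of these two arrows produces the list (Section 6).

The shortest-path argument is that of [4, Proposition 2.1], and we repeat it. Chains are the graph analogue of pin sequences [2], and were recently applied to transitive orientations in [3]. Modules go back to Gallai [6] and are used to extend partial orientations in [5, 12]. Lemma 1 is a vertex analogue of the criterion in [8]. The obstructions, the easy direction of the theorem and the observation in Section 6.4 are from [10].

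## 2. The theorem

Graphs are finite. We write $x\sim y$ for adjacency and $N[x]$ for the closed neighbourhood. *Non-adjacent* vertices are always distinct.

A *model* of a graph assigns to each vertex a closed interval $[\ell(x),r(x)]$, possibly a point, so that two vertices are adjacent exactly when their intervals meet. We write $x<y$ if $r(x)<\ell(y)$. Two facts are immediate.

* **(I1)** In an interval graph, the common neighbours of two non-adjacent vertices form a clique.
* **(I2)** If $r(x)\le r(z)<\ell(y)$, then every vertex of $N[x]\cap N[y]$ is adjacent to $x$, $y$ and $z$.

An *instance* is a graph $G$ with a *partial representation*, that is, a model of an induced subgraph. The vertices of this subgraph are *pre-drawn*, and their intervals are written $[L_v,R_v]$. The other vertices are *free*. The instance is *extendible* if some model of $G$ gives every pre-drawn vertex its prescribed interval.

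**FAT graphs.** An *$(x,y,z)$-FAT of level 1* is an induced path from $x$ to $z$ together with an isolated vertex $y$. The path may have length 0 or 1.

An *$(x,y,z)$-FAT of level $k\ge2$* is obtained from an $(x',z,y)$-FAT $F'$ of level $k-1$ with $x'\ne y$. Add a disjoint induced path from $x$ to a vertex $t\neq x$, and join $t$ to every vertex of $F'$ except $x'$.

These are the graphs $H_k$ of [10]. We write $\mathrm{FAT}(x,y,z)$ if $G$ has an induced $(x,y,z)$-FAT.

**Obstructions.** An instance *contains an obstruction* if one of the following configurations occurs in it, possibly after reflecting the partial representation. As in [10], a vertex that is not required to be pre-drawn may still be pre-drawn in the instance.

* **LB:** an induced subgraph from the Lekkerkerker–Boland list. Their theorem [11] says that $G$ has no such subgraph if and only if it is an interval graph.
* **SE:** pre-drawn $u,v$, possibly equal, with $R_u=L_v$ and with two non-adjacent common neighbours.

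Each of the other ten families consists of an induced $(x,y,z)$-FAT, of any level $k$, and those of $u,v,w$ that appear in its row below. Each of $u,v,w$ is adjacent to $y$ and $z$, and is adjacent to $x$ exactly when indicated. As in [10], these vertices may belong to the FAT, and their adjacencies to its other vertices are unspecified.

| Family | Pre-drawn | Adjacent to $x$ | Conditions |
|---|---|---|---|
| FAT | $x,y,z$ | | $R_x<L_y\le R_y<L_z$ |
| FS | $x,y,u$ | | $R_x<L_y\le L_u\le R_y<R_u$ |
| FB | $x,z,u$ | | $R_x<L_u<L_z\le R_u\le R_z$ |
| EFB | $x,z,u,v$ | $u$ | $L_u<L_x\le R_x<L_v<L_z\le R_u\le R_z<R_v$ |
| BI | $x,z,u,v$ | $u,v$ | $L_u\le L_v<R_u\le R_v$, $L_v\in[L_x,R_x]$, $R_u\in[L_z,R_z]$; $u=v$ and $x=z$ are allowed |
| FDS | $y,u,v$ | $u$ | $L_u<L_y\le L_v\le R_y<R_u\le R_v$ |
| EFDS | $y,u,v,w$ | $u$ | $L_u<L_v<L_y\le L_w\le R_y<R_w<R_u\le R_v$ |
| EFS | $y,z,u,v$ | $u$ | $L_u<L_v<L_y\le R_y<L_z\le R_z<R_u\le R_v$ |
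| FNS | $z,u,v,w$ | $u$ | $L_u<L_v,L_w\le L_z\le R_w<R_u\le R_v$, and $R_w\le R_z$ |
| CE | $z,u$ | $u$ | $L_u<L_z\le R_u\le R_z$, and there is also an induced $(y,x,z)$-FAT, of some level $k'$ |

In FNS, both $L_v$ and $L_w$ lie in $(L_u,L_z]$. The condition $R_w\le R_z$ is absent from the formula displayed in the arXiv text of [10], but it is needed, and it holds where their proof produces FNS. The family CE is symmetric in $x$ and $y$, so we may take $k\ge k'$.

> **Theorem (Klavík–Saumell).** An instance is extendible if and only if it contains no LB, SE, FAT, FS, FB, EFB, BI, FDS, EFDS, EFS, FNS or CE obstruction. Moreover, BI is needed only for $k\le 2$, and CE only for $k'=1$ or $k=k'=2$.

By the Lekkerkerker–Boland theorem, **we assume from now on that $G$ is an interval graph.**

## 3. Arrows

Rescale so that all pre-drawn intervals lie in $(0,1)$. For pre-drawn $x$, put $\lambda(x)=L_x$ and $\rho(x)=R_x$. For free $x$, put
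$$\lambda(x)=\min\{R_u: u\sim x,\ u\text{ pre-drawn}\},\qquad \rho(x)=\max\{L_u: u\sim x,\ u\text{ pre-drawn}\}.$$
Here and below, $\min\emptyset=1$ and $\max\emptyset=0$.

There is an *arrow* $x\to y$ if $x,y$ are non-adjacent and $\lambda(x)\le\rho(y)$. In a model of any induced subgraph containing $x$ and $y$, the arrow is *forward* if $x<y$ and *backward* if $y<x$. Arrows are always computed in the whole instance.

Two non-adjacent pre-drawn vertices carry exactly one arrow, pointing from left to right in the partial representation. More generally, the definitions give:

* **(W)** Let $v$ be pre-drawn and $x\notin N[v]$. Then $x\to v$ if and only if some pre-drawn $u\in N[x]$ has $R_u\le R_v$. Likewise, $v\to x$ if and only if some pre-drawn $u\in N[x]$ has $L_v\le L_u$.

We call such a vertex $u$ a *witness* of the arrow, and $v$ its *anchor*.

**Lemma 1.** *In an extension every arrow is forward. Conversely, if $G$ has a model in which every arrow is forward, then the instance is extendible.*

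*Proof.* If $x\to y$, then neither $\lambda(x)$ nor $\rho(y)$ comes from an empty set. An extension therefore has $\ell(x)\le\lambda(x)\le\rho(y)\le r(y)$, so $x<y$.

Conversely, take a model with positive endpoints in which $x<y$ implies $\rho(x)<\lambda(y)$. For $\varepsilon>0$, put
$$\ell^*(y)=\varepsilon\ell(y)+\max\{\rho(x):r(x)<\ell(y)\},$$
$$r^*(y)=\varepsilon r(y)+\max\{\rho(x):r(x)\le r(y)\}.$$
Then $r(x)<\ell(y)$ implies $r^*(x)<\ell^*(y)$, and $\ell(y)\le r(x)$ implies $\ell^*(y)\le r^*(x)$. So this is again a model of $G$. For small $\varepsilon$, every $y$ has $\ell^*(y)\le\lambda(y)$ and $r^*(y)\ge\rho(y)$.

In particular, the new interval of each pre-drawn $u$ contains $[L_u,R_u]$. Shrink it to $[L_u,R_u]$. Adjacent pre-drawn vertices still meet. A free neighbour $y$ of $u$ still meets $u$, because $\ell^*(y)\le R_u$ and $r^*(y)\ge L_u$. We have an extension. ∎

## 4. FAT graphs

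**Lemma 2.** *If $\mathrm{FAT}(x,y,z)$, then $x$ and $z$ lie on the same side of $y$ in every model of that FAT.*

*Proof.* A path avoiding $N[p]$ lies on one side of $p$. This settles level 1.

At a higher level, suppose by symmetry that $z<y$. Induction applied to $F'$ gives $z<x'$. The path from $x$ through $t$ to $z$ avoids $N[x']$, so $x<x'$. Finally, $F'$ contains a path from $x'$ to $y$. It avoids $N[x]$, so $x<y$. ∎

**The obstructions are not extendible.** Suppose there is an extension, so that all arrows are forward.

* In SE, the two non-adjacent vertices both contain the point $R_u=L_v$.
* In FAT, FS, FB, EFB and BI, (W) gives $x\to y\to z$. Hence $x<y<z$, contrary to Lemma 2.
* In FDS, EFDS, EFS and FNS, (W) gives $x\to v$ and $y\to z$. Since $y$ meets $v$ but not $x$, again $x<y<z$.
* In CE, (W) gives $x\to z$ and $y\to z$. Hence $x<y<z$ or $y<x<z$, and Lemma 2 excludes both.

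This proves one direction of the theorem. For the other we need to find FATs.

A *module* is a non-empty vertex set $X$ such that each vertex outside $X$ is adjacent to all or none of $X$. The union of two intersecting modules is a module. If $M$ is a module of $G$, then so is every module of $G[M]$.

**Lemma 3.** *Let $x,y,z$ be pairwise non-adjacent vertices of an interval graph $H$. If $V(H)$ is the only module of $H$ containing $y$ and $z$, then $H$ has an induced $(x,y,z)$-FAT or $(x,z,y)$-FAT.*

*Proof.* For distinct $p,q\in V(H)\setminus\{y\}$, say that $q$ *follows* $p$ if $q$ is adjacent to exactly one of $p$ and $y$. The vertices reachable from $z$ by such steps form, together with $y$, a module. So there is a sequence $z=p_0,p_1,\dots,p_m=x$ in which each vertex follows the previous one. Take a shortest such sequence.

For $i\ge1$, the vertex $p_i$ follows none of $p_0,\dots,p_{i-2}$. Thus, among $y,p_0,\dots,p_{i-1}$, the vertex $p_{i-1}$ is either the only neighbour of $p_i$ or its only non-neighbour. Call $p_i$ *light* in the first case and *heavy* in the second.

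We may assume that $p_1$ is light. Otherwise exchange the names $y$ and $z$, which makes $p_1$ light and does not affect the description of the later vertices. Heavy vertices are now common neighbours of $y$ and $z$. By (I1) they are pairwise adjacent, so no two are consecutive. Also, $x$ is light.

Cut $p_0,\dots,p_m$ just before each heavy vertex. The pieces are induced paths with at least two vertices each. The first piece and $y$ form a FAT of level 1. Each further piece adds one level, with its heavy vertex as $t$. ∎

## 5. Two conflicting arrows

Given a partition of a set $M$ into *parts*, call a pair of vertices of $M$ *split* if they are non-adjacent and lie in different parts. A *split arrow* is an arrow on a split pair.

**Lemma 4.** *If the instance is not extendible, then there are a module $M$, a partition of $M$ into modules, and a model of $G[M]$ such that:*

1. *$M$ is the only module of $G[M]$ that contains a split pair;*
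2. *if $\{p,q\}$ is split, then the whole part of $p$ lies on one side of $q$;*
3. *some split arrow is forward and some split arrow is backward.*

*Proof.* Call a model *good* if it has no backward arrow. By Lemma 1, $G$ has no good model. Let $M$ be a minimal module such that $G[M]$ has no good model. Then $|M|\ge2$. Also, $G[M]$ has no universal vertex $q$, since we could add a long interval for $q$ to a good model of the module $M\setminus\{q\}$.

*Suppose $G[M]$ is disconnected.* For a component $C$, put $\lambda(C)=\min_{x\in C}\lambda(x)$ and $\rho(C)=\max_{x\in C}\rho(x)$. Place good models of the components side by side, in non-decreasing order of $\lambda(C)+\rho(C)$.

Some arrow is backward, so it goes from a component $C'$ to an earlier component $C$. Thus $\lambda(C')\le\rho(C)$, and the chosen order gives $\lambda(C)\le\rho(C')$. Hence there is also an arrow from $C$ to $C'$. So the module $C\cup C'$ has no good model, and $M=C\cup C'$.

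Take $C$ and $C'$ as the parts. Properties 2 and 3 hold. A module meeting both components contains all neighbours of its vertices in $G[M]$, since no vertex of $M$ has neighbours in both. This gives property 1.

*Suppose $G[M]$ is connected.* Take its maximal proper modules as the parts. They cover $M$. To see that they are disjoint, suppose two of them, $X$ and $Y$, meet. Then $X\cup Y=M$. Fix $p\in X\setminus Y$ and $q\in Y\setminus X$. For all $p'\in X\setminus Y$ and $q'\in Y$,
$$p'\sim q'\iff p'\sim q\iff p\sim q.$$
By connectivity, all these pairs are edges. By (I1), one of $X\setminus Y$ and $Y$ is a clique, and its vertices are universal, a contradiction. So we have a partition, and property 1 holds by maximality.

Choose one representative from each part. Take a model $Q$ of the graph they induce, with all endpoints distinct, and expand it as follows.

* If a part is a clique, give all its vertices the interval of its representative.
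* If a part is not a clique, its outside neighbours form a clique by (I1). So all adjacent parts are cliques, and the intervals of its representative and of that vertex's neighbours in $Q$ share a segment of positive length. Place a good model of the part inside this segment.

The result is a model of $G[M]$ with property 2 and with no backward arrow inside a part. It is not good, so some split arrow is backward.

The same construction applied to the reflection of $Q$ reverses the order of every split pair. It too has a backward split arrow, and that arrow is forward in the first model. ∎

## 6. Finding the obstruction

Four of the families come from a single configuration.

**Lemma 5.** *Suppose $\mathrm{FAT}(x,y,z)$, where $x,z$ are pre-drawn and possibly equal. Let $u,v$ be pre-drawn common neighbours of $y$ and $z$, possibly equal, with $L_x\le L_v$ and $R_u\le R_z$. Then there is an SE, BI, FB or EFB obstruction.*

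*Proof.* We make two adjustments that preserve the hypotheses. First, if one of $u,v$ has left endpoint at least $L_z$, take it as $v$ and replace $x$ by $z$. So either $x=z$, or both $L_u$ and $L_v$ are less than $L_z$.

Second, if $L_x\le L_u$, replace $v$ by $u$. Otherwise, if $R_v\le R_z$, replace $u$ by $v$. So either $u=v$, or
$$L_u<L_x\le L_v\quad\text{and}\quad R_u\le R_z<R_v.$$
By (I1), $u$ and $v$ meet, so $L_u\le L_v\le R_u\le R_v$. Also $L_z\le R_u\le R_z$.

If $v\sim x$, then $L_v\in[L_x,R_x]$, and so $u\sim x$. We have SE if $L_v=R_u$, and BI otherwise.

If $v\not\sim x$, then $x\ne z$, so $R_x<L_v<L_z$. We have FB if $u=v$, and EFB otherwise. ∎

Now **suppose that the instance is not extendible and contains no obstruction**, with no restriction on the levels for the moment. We derive a contradiction.

### 6.1. Set-up

Fix $M$, its parts and its model from Lemma 4. The outside neighbours of $M$ form a clique by (I1), so we add them to the model as long intervals. Every vertex used below belongs to this enlarged model.

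The symbols $\ell$, $r$, the relation $<$ between vertices, and the word "side" refer to this model. The symbols $L,R$ refer to the partial representation. We may reflect either one independently. Reflecting the partial representation reverses all arrows, and either reflection exchanges forward and backward.

We use two rules.

* **(T)** In a split pair $\{p,q\}$, we may replace $p$ by any $p'\notin N[q]$ that is adjacent to $p$ or lies in the part of $p$. The new pair is split, and $p'$ is on the same side of $q$ as $p$.

For $p'$ in the part of $p$, this is property 2. If $p'\sim p$, then $p'$ distinguishes $p$ from $q$, so $p'\in M$. Also $p$ distinguishes $p'$ from $q$, so $p'$ is not in the part of $q$. The sides agree because $p$ and $p'$ meet.

* **(F)** If $\{y,z\}$ is split, $x\in M$ and $r(x)\le r(z)<\ell(y)$, then $\mathrm{FAT}(x,y,z)$.

If $x\in N[z]$, these vertices already form a FAT of level 1. Otherwise $x<z<y$. Lemma 3 applies to $G[M]$ by property 1, and Lemma 2 excludes an $(x,z,y)$-FAT.

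**Reducing arrows.** Call an arrow with anchor $v$, other end $x$ and witness $u$ *reduced* if either $x$ is pre-drawn and $u=x$, or $x$ is free and $u$ is a common neighbour of $x$ and $v$. Every forward split arrow can be replaced by a reduced forward split arrow, and likewise for backward arrows. There are two steps.

First, suppose both ends of $x\to y$ are free. There are pre-drawn $u\sim x$ and $v\sim y$ with $R_u\le L_v$. If both are common neighbours of $x$ and $y$, then (I1) gives $R_u=L_v$, which is SE. Otherwise $x\to v$ or $u\to y$, and we pass to that arrow by (T).

Second, suppose the arrow has anchor $v$, other end $x$ and witness $u$. If $x$ is pre-drawn, take $u=x$. If $x$ is free and $u\notin N[v]$, replace $x$ by $u$, using (T). This step keeps the anchor and the side of it on which the other end lies.

### 6.2. Arrows with a common end

**Claim A.** *There are no split arrows $x\to y\to z$, each with a pre-drawn end, such that $x$ and $z$ lie on the same side of $y$. This includes the case $x=z$.*

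*Proof.* First suppose $y$ is pre-drawn. Reduce both arrows with anchor $y$. By the two reflections we may assume $r(x)\le r(z)<\ell(y)$, so (F) gives $\mathrm{FAT}(x,y,z)$. Let $v$ be the witness of $y\to z$.

No pre-drawn common neighbour $u$ of $y$ and $z$ has $R_u\le R_y$. Indeed, such a $u$ gives $z\to y$ as well as $y\to z$, so $z$ is free. Then $v$ is also a common neighbour of $y$ and $z$, and Lemma 5 applies to the two-vertex $(y,z,y)$-FAT.

If $x$ were free, the witness of $x\to y$ would be such a $u$, by (I2). So $x$ is pre-drawn. If $z$ is also pre-drawn, we have a FAT obstruction. If $z$ is free, the previous paragraph gives $R_y<R_v$. Hence $R_x<L_y\le L_v\le R_y<R_v$, which is FS. This proves the claim when $y$ is pre-drawn.

Now suppose $y$ is free, so that $x$ and $z$ are pre-drawn. Again assume $r(x)\le r(z)<\ell(y)$, so that $\mathrm{FAT}(x,y,z)$. By Lemma 5, one of the two arrows has a witness $p\sim y$ that is not adjacent to $z$. Then $z<p$, and hence $x<p$. By (T), both $\{x,p\}$ and $\{z,p\}$ are split.

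The case already proved excludes $p\to x\to y$ and $y\to z\to p$. Since $x,p,z$ are pre-drawn, it follows that $x\to p\to z$. The same case excludes this too. ∎

**Claim B.** *No pre-drawn vertex is an end of both a forward and a backward split arrow.*

*Proof.* Suppose $z$ is such a vertex. By Claim A, the other ends $x,y$ lie on opposite sides of $z$. After reflecting the partial representation if necessary, the arrows are $x\to z$ and $y\to z$. Take witnesses $u\in N[x]$ and $w\in N[y]$ for the anchor $z$. By symmetry, assume $L_u\le L_w$ and $x<z<y$.

The pair $\{x,y\}$ is split by property 2. If $u\notin N[y]$, then $w$ witnesses $u\to y$. By (T), this arrow is split and $u<y$, so $u\to y\to z$ contradicts Claim A. Hence $u\in N[y]$, and by (I2), $u$ is adjacent to $x$, $y$ and $z$.

Claim A excludes $z\to x$, so $L_u<L_z\le R_u\le R_z$. Rule (F) and its reflection give $\mathrm{FAT}(x,y,z)$ and $\mathrm{FAT}(y,x,z)$. This is CE. ∎

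### 6.3. The contradiction

By property 3, there are two reduced split arrows:

* a forward one, with anchor $v$, other end $x$ and witness $u$;
* a backward one, with anchor $v'$, other end $x'$ and witness $u'$.

Reflecting the model exchanges their roles.

Let $p$ be a pre-drawn end of the backward arrow. By Claim B, $p\neq v$. Moreover $\{v,p\}$ is not split, since its arrow could be neither forward nor backward. So $p$ is adjacent to $v$ or lies in the part of $v$.

Suppose also that $p\notin N[x]$. By (T), $\{x,p\}$ is split and $p$ is on the same side of $x$ as $v$. An arrow between $x$ and $p$ would be forward by Claim A and backward by Claim B. So there is none, and (W) gives the following.

**(∗)** *If $p\notin N[x]$ is a pre-drawn end of the backward arrow, then $\{x,p\}$ is split, $p$ is on the same side of $x$ as $v$, and*
$$L_q<L_p\le R_p<R_q\quad\text{for every pre-drawn }q\in N[x].$$

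Write (∗′) for the same statement with the two arrows exchanged.

Since $\{v,v'\}$ is not split, we have $x\ne v'$ and $x'\ne v$. By (T), if $x\sim v'$ or $x'\sim v$, then $v\sim v'$.

Up to exchanging the arrows there are three cases. In each, we reflect both the model and the partial representation if necessary, so that
$$x\to v,\qquad x<v,\qquad R_u\le R_v.$$

**Case 1: $x\sim v'$ and $x'\sim v$.** Then $\ell(v')\le r(x)<\ell(v)\le r(x')$. So $v'<x'$, and the backward arrow is $x'\to v'$. If $L_v\le L_{v'}$, then $v'$ witnesses $v\to x$. Otherwise $v$ witnesses $v'\to x'$. Both contradict Claim A.

**Case 2: $x\not\sim v'$ and $x'\not\sim v$.** By (∗) and (∗′), we have $u\sim v'$, $u'\sim v$ and
$$R_{v'}<R_u\le R_v<R_{u'}.$$
So the arrow witnessed by $u'$ is $v'\to x'$, with $L_{v'}\le L_{u'}$ and $x'<v'$. By (∗) and (∗′) again, both $x$ and $x'$ lie to the left of both $v$ and $v'$.

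If $r(x)\le r(x')$, then (I2) gives $u\sim x'$, and (∗′) gives $R_v<R_u$. Otherwise (I2) gives $u'\sim x$, and (∗) gives $L_{u'}<L_{v'}$. Both conclusions are false.

**Case 3: $x\not\sim v'$ and $x'\sim v$.** Write the backward arrow as $y\to z$, so that $z<y$ and $\{y,z\}=\{v',x'\}$. Put $w=u'$. The vertex $v$ is adjacent to both $y$ and $z$. Hence $r(x)<\ell(v)\le r(z)<\ell(y)$, and (F) gives $\mathrm{FAT}(x,y,z)$.

As a witness for the anchor $v'$, the vertex $w$ cannot have both $L_w<L_{v'}$ and $R_{v'}<R_w$. So $w\notin N[x]$ by (∗). The backward arrow is reduced, so each of its pre-drawn ends is $v'$ or $w$. Thus (∗) gives
$$L_u<L_p\le R_p<R_u\le R_v\quad\text{for each pre-drawn }p\in\{y,z\}.\tag{1}$$
Also $L_u<L_v$, because Claim A excludes $v\to x$.

Next we show that $u\in N[y]$. If $y$ is pre-drawn, this follows from (1). If $y$ is free, then $z=v'$, so $u\sim z$ and $R_w\le R_z<R_u$. Were $u\notin N[y]$, the pair $\{u,y\}$ would be split by (T), with $v$ witnessing $u\to y$ and $w$ witnessing $y\to u$. This contradicts Claim A.

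By (I2), $u$ is adjacent to $x$, $y$ and $z$. Note that Claim A excludes $z\to y$. Four possibilities remain, and in each we combine (1) with the stated inequalities.

* *$y$ is pre-drawn and $L_y\le L_v$.* Since $v\sim y$, we have $L_v\le R_y$. This is FDS.

* *$y$ and $z$ are pre-drawn, and $L_v<L_y$.* Since $y\to z$, we have $R_y<L_z$. This is EFS.

* *$y$ is pre-drawn, $z$ is free, and $L_v<L_y$.* Then $w$ is adjacent to $y$ and $z$. It witnesses $y\to z$ but not $z\to y$, so $L_y\le L_w\le R_y<R_w$. If $R_w<R_u$, this is EFDS. Otherwise it is FDS, with $w$ in place of $v$.

* *$y$ is free.* Then $z$ is pre-drawn, $w$ is adjacent to $y$ and $z$, and $L_z\le R_w\le R_z<R_u$. Neither $v$ nor $w$ witnesses $z\to y$, so $L_v<L_z$ and $L_w<L_z$. By (∗) and (T), $\{x,w\}$ is split and $x<w$. So Claim A excludes $w\to x\to v$, and therefore $L_u<L_w$. This is FNS.

Every case is contradictory. Hence every non-extendible instance contains an obstruction.

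### 6.4. The levels in BI and CE

Consider an $(x,y,z)$-FAT of level $k\ge3$. The vertex $t$ added at level $k-1$ is adjacent to $y$ and $z$ but not to $x$. So $x$ and the path $y,t,z$ form a $(y,x,z)$-FAT of level 1.

Thus in CE with $k\ge 3$ we may take $k'=1$. As $k\ge k'$, only $k'=1$ and $k=k'=2$ are needed.

In BI with $k\ge3$, the vertices $x$ and $z$ are non-adjacent, so $L_u\le L_v\le R_x<L_z\le R_u\le R_z$. Such an obstruction therefore contains CE with $k'=1$. This completes the proof of the theorem. ∎

## 7. Consequences

Each obstruction uses at most four pre-drawn intervals. This gives the Helly-type corollary of [10]: an instance is extendible if and only if it is extendible whenever all but at most four of its pre-drawn vertices are freed.

Call a non-extendible instance *minimal* if deleting any vertex, or freeing any pre-drawn vertex, makes it extendible. A minimal instance contains a listed obstruction, which is itself non-extendible, so the two coincide. Every non-extendible instance contains a minimal one. The theorem therefore also holds with each family restricted to its minimal members.

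The linear-time certifying algorithm of [10] is a separate result and is not reproved here.
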